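\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fs}{\mathcal{F}^s}
\newcommand{\Fu}{\mathcal{F}^u}

\title{A short proof that Markovian actions are Anosov-like}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iakovoglou proved that every orientation preserving strong Markovian action on a bifoliated plane is Anosov-like. We give a short proof that uses only the definitions and the elementary topology of planar foliations. The rectangles containing a given germ form a chain ordered like $\mathbb{Z}$, and each of the five axioms is read off from such a chain. The main new ingredient is a one-sided closing lemma, which rules out totally ideal quadrilaterals without any study of their limits.
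\end{abstract}

\maketitle

\section{Introduction}

By work of Barbot, Fenley and Mosher, a pseudo-Anosov flow on a closed $3$-manifold $M$ is encoded by an action of $\pi_1(M)$ on a plane carrying two transverse singular foliations. This has led to several ways of describing such actions without mentioning a flow, and two of them concern us here. The first lists dynamical properties. It was introduced by Barthelm\'e, Frankel and Mann \cite{BFM}, and put in the following form by Barthelm\'e, Bonatti and Mann \cite{BBM}.

\begin{defi}[Anosov-like action]\label{d.anosovlike}
Let a group $G$ act faithfully by homeomorphisms on a bifoliated plane $(\cP,\Fs,\Fu)$, preserving each foliation. A point or a leaf is \emph{periodic} if some $g\neq e$ maps it to itself. The action is \emph{Anosov-like} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item If $g\neq e$ preserves a leaf, then $g$ has exactly one fixed point $p$ in that leaf. After replacing $g$ by $g^{-1}$ if necessary, $g^ny\to p$ for all $y\in\Fs(p)$ and $g^{-n}y\to p$ for all $y\in\Fu(p)$, as $n\to+\infty$.
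\item The periodic leaves of each foliation have dense union.
\item Singular points are periodic.
\item A leaf that is non-separated from another one in its leaf space is periodic.
\item $\cP$ contains no totally ideal quadrilateral (Definition \ref{d.ideal}).
\end{enumerate}
\end{defi}

The second description, due to Iakovoglou \cite{Ia1,Ia2}, asks instead for an invariant family of rectangles that behaves like a Markov partition.

\begin{defi}[Strong Markovian action]
A faithful action of $G$ on a bifoliated plane, preserving each foliation, is \emph{strong Markovian} if $G$ is torsion-free and preserves a strong Markovian family (Definition \ref{d.family}).
\end{defi}

Our purpose is to give a short proof of the main theorem of \cite{Ia2}.

\begin{theorem}\label{t.main}
Every strong Markovian action is Anosov-like.
\end{theorem}

In \cite{Ia2} the group is also assumed to be countable and to preserve the orientation of $\cP$. We will not need either assumption. The results of \cite{Ia2} are an input to the work of B\'eguin and Iakovoglou \cite{BI}, who realize non-singular, orientation preserving strong Markovian actions by topological Anosov flows. Mann and Taylor \cite{MT} reconstruct flows from a related covering condition, but they take the hyperbolicity of fixed points as a hypothesis.

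The proof in \cite{Ia2} relies on the theory of predecessors from \cite{Ia1}, on Solodov's theorem, and on a result of \cite{BBM} about families of non-separated leaves. For (A4) and (A5) it adapts Fenley's arguments for flows \cite{Fe1,Fe2}. The longest part is (A5), where a sequence of quadrilaterals is renormalized and its possible limits are excluded one by one, after a separate study of infinite product regions.

We use none of these tools. Axiom (A1) comes from a single statement about the traces of a chain of rectangles on a leaf. For (A4) we attach a finite set of leaves to every rectangle, in such a way that a regular non-separated leaf is attached to infinitely many rectangles; the pigeonhole principle then applies. For (A5) we prove a closing lemma in which the side of the closed leaf can be prescribed (Lemma \ref{l.onesided}). It is a planar form of an elementary fact: the successive shifts of an infinite word over a finite alphabet cannot be strictly decreasing in the lexicographic order. One element of $G$ given by this lemma is enough to contradict the existence of a quadrilateral.

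Several ideas of the earlier proofs are kept. Lemmas \ref{l.pigeon}, \ref{l.free} and \ref{l.closed} are streamlined forms of arguments in \cite[Lemmas 3.3, 3.6 and 3.8]{Ia2}. Following the leaf that makes a perfect fit with a non-separated leaf is Fenley's idea \cite{Fe1}, transposed to rectangles in \cite[Lemma 3.14]{Ia2}. The configuration that gives our final contradiction is essentially the one excluded in Claim~2 of \cite[Proposition 4.4]{Ia2}; what is new is that it always occurs. All these steps are proved in full below.

\section{Preliminaries}

\subsection{On leaves, rectangles and germs}

A \emph{bifoliated plane} is a plane $\cP$ with two transverse foliations $\Fs,\Fu$ whose singularities are $k$-prongs with $k\geq3$, at most one on each leaf. The singularities form a closed discrete set, so only countably many leaves are singular. We speak of $s$-leaves and $u$-leaves, and we draw the $s$-leaves horizontally. Each statement below has a twin in which $s$ and $u$ are exchanged.

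A \emph{rectangle} is the image of an embedding $[0,1]^2\to\cP$ that sends horizontal segments into $s$-leaves and vertical segments into $u$-leaves. The images of these segments are its \emph{horizontals} and \emph{verticals}. Two rectangles \emph{overlap} if their interiors meet. The only outside input to the proof is the following classical description of leaves (see \cite[Section 2.1]{BM} or \cite[Proposition 2.63]{Ia1}).

\begin{prop}\label{p.leaves}
In a bifoliated plane:
\begin{enumerate}
\item A regular leaf is a properly embedded line, and a singular leaf is a union of $k$ properly embedded rays issuing from its singular point. The complement of the leaf has $2$, respectively $k$, components. Each is bounded by a line, called a \emph{face} of the leaf.
\item An $s$-leaf and a $u$-leaf meet at most once. If $c$ is an interior point of a $u$-arc $[a,b]$, then $\Fs(c)$ separates $a$ from $b$.
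\item A compact arc of a regular leaf lies in the interior of a rectangle.
\end{enumerate}
\end{prop}

We name three immediate consequences.

\smallskip
\noindent\emph{Convexity.} Let $[a,b]$ be a $u$-arc. A $u$-leaf that meets $\Fs(a)$ and $\Fs(b)$ also meets $\Fs(c)$ for every $c\in[a,b]$.

\smallskip
\noindent\emph{Holonomy.} Let $l$ be a regular $s$-leaf, let $x_n\to x\in l$, and let $A$ be a $u$-leaf meeting $l$ at $a$. Then $\Fs(x_n)$ meets $A$ for large $n$, at points tending to $a$.

\smallskip
\noindent\emph{Traces.} An $s$-leaf $l$ that meets a rectangle $R$ does so in a single horizontal, the \emph{trace} of $R$ on $l$. If $R$ also meets a component $D$ of $\cP-l$, its trace lies in the face $\partial D$. Two such rectangles, for the same $D$, overlap as soon as their traces share a non-degenerate arc.

\smallskip
The two leaves through a point $x$ cut a small neighborhood of $x$ into finitely many closed sectors, arranged cyclically. We call the germs of these sectors the \emph{germs at $x$}. A set \emph{contains} a germ if it contains a neighborhood of $x$ in the corresponding sector. A homeomorphism that preserves each foliation and fixes one germ at $x$ fixes the two adjacent germs, and hence all germs at $x$.

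A germ $\xi$ at $x$ lies in the closure of exactly one component $D$ of $\cP-\Fs(x)$. We write $f^s(\xi)$ for the face $\partial D$, and $r^s(\xi)$ for the half of this line that starts at $x$ along a side of $\xi$. The ray $r^u(\xi)$ is defined likewise.

\subsection{Totally ideal quadrilaterals}

An $s$-leaf $l$ and a $u$-leaf $m$ make a \emph{perfect fit} if they are disjoint, but $m$ meets the $s$-leaves near $l$ on one side, and $l$ meets the $u$-leaves near $m$ on one side.

\begin{defi}\label{d.ideal}
A \emph{totally ideal quadrilateral} is an open set $U$ bounded by faces $f_1,f_3$ of $s$-leaves $l_1,l_3$ and faces $f_2,f_4$ of $u$-leaves $l_2,l_4$, such that $l_i$ makes a perfect fit with $l_{i+1}$, and a leaf of the other foliation passing through $U$ meets $l_i$ if and only if it meets $l_{i+2}$ (indices modulo $4$).
\end{defi}

The last condition expresses that $U$ is trivially bifoliated (see \cite[Section 2.1]{BBM}). In other words, $\overline U$ is a bifoliated square with its four corners removed, whose sides are the \emph{entire} faces $f_1,\dots,f_4$. We take $f_1$ as the bottom and $f_3$ as the top. We will use only this description and the fact that $l_1\cap l_2=\emptyset$.

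\subsection{Strong Markovian families}

For a rectangle $R$, let $H(R)$ be the set of $s$-leaves and $W(R)$ the set of $u$-leaves that meet $R$ (its height and its width). By Proposition \ref{p.leaves}(2), $R$ consists exactly of the points $l\cap m$ with $l\in H(R)$ and $m\in W(R)$. We write
\[
R\prec S\quad\text{if}\quad H(R)\subsetneq H(S)\ \text{ and }\ W(S)\subsetneq W(R),
\]
that is, if $S$ is taller and thinner than $R$. Equivalently, $R\cap S$ is a proper vertical subrectangle of $R$ and a proper horizontal subrectangle of $S$. The relation $\prec$ is a strict partial order, and
\begin{equation}\label{eq.between}
R\prec S\prec T\quad\Longrightarrow\quad R\cap T\subset S.
\end{equation}
In this notation, \cite[Definition 2.10]{Ia2} reads as follows.

\begin{defi}\label{d.family}
A \emph{strong Markovian family} is a $G$-invariant set $\cR$ of rectangles with the following properties.
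\begin{enumerate}[label=(M\arabic*)]
\item (Finiteness) $\cR$ is a finite union of $G$-orbits.
\item (Markovian intersection) Distinct overlapping rectangles of $\cR$ are comparable for $\prec$.
\item (Strong finite return time) Every germ is contained in a rectangle of $\cR$. If $R\in\cR$ contains a germ, then so do some $R',R''\in\cR$ with $R'\prec R\prec R''$.
\item (Expansivity) If $R_0\prec R_1\prec\cdots$ in $\cR$, then $\bigcap_n W(R_n)$ is a single leaf. If $R_0\succ R_1\succ\cdots$ in $\cR$, then $\bigcap_n H(R_n)$ is a single leaf.
\end{enumerate}
\end{defi}

\begin{rema}
We have stated (M3) in the form in which it is used in \cite{Ia2}, where it is applied repeatedly starting from an arbitrary rectangle (see the proof of Lemma 3.3 there, and also Lemma 2.11). Its wording in \cite{Ia2} could be read as asking for only one triple $R'\prec R\prec R''$ per germ, but the theorem would then be false. Indeed, let $\mathcal M$ be a Markov partition of a hyperbolic automorphism $A$ of the $2$-torus, and lift $A^{-k}\mathcal M\cup\mathcal M\cup A^{k}\mathcal M$ to $\mathbb R^2$, with $k$ large. The translation action of $\mathbb Z^2$ satisfies the weakened axioms, (M4) being vacuous, and it has no periodic leaf.
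\end{rema}

From now on we fix a strong Markovian action of $G$ with family $\cR$.

\subsection{The chain of a germ}

The \emph{chain} $C(\xi)$ of a germ $\xi$ is the set of rectangles of $\cR$ that contain $\xi$.

\begin{lemm}\label{l.chain}
Let $\xi$ be a germ at $x$. Then $C(\xi)$ can be enumerated as $\cdots\prec R_{-1}\prec R_0\prec R_1\prec\cdots$, and
\[
\bigcap_n W(R_n)=\{\Fu(x)\},\qquad \bigcap_n H(R_n)=\{\Fs(x)\}.
\]
In particular, the trace of $R_n$ on $\Fs(x)$ shrinks to $x$ as $n\to+\infty$, and its trace on $\Fu(x)$ shrinks to $x$ as $n\to-\infty$.
\end{lemm}

\begin{proof}
By (M2) and (M3), $C(\xi)$ is non-empty and totally ordered, with no largest or smallest element. Suppose that infinitely many of its elements lie between $R$ and $S$, where $R\prec S$. They include a strictly monotone sequence, whose widths all contain $W(S)$ and whose heights all contain $H(R)$. This contradicts (M4). So $C(\xi)$ is ordered like $\mathbb Z$, and the rest is (M4).
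\end{proof}

\section{On the periodic leaves of a strong Markovian action}

In this section we verify Axioms (A1) to (A4).

\subsection{On the existence of periodic points and leaves}

Periodic objects will come from the next two lemmas.

\begin{lemm}\label{l.closing}
Let $R\in\cR$ and $g\in G$. If $R$ and $gR$ are distinct and overlap, then $g$ has exactly one fixed point in $R$.
\end{lemm}

\begin{proof}
Replacing $g$ by $g^{-1}$ if necessary, we have $g^nR\prec g^{n+1}R$ for all $n\in\mathbb Z$. By (M4), $\bigcap_nW(g^nR)=\{m\}$ and $\bigcap_nH(g^nR)=\{l\}$ for two leaves $m$ and $l$. These leaves are $g$-invariant, so $l\cap m\in R$ is fixed. Any fixed point in $R$ lies in every $g^nR$, hence on both $l$ and $m$.
\end{proof}

\begin{lemm}\label{l.pigeon}
Assign to each $R\in\cR$ a finite set $\Phi(R)$ of points or leaves, so that $\Phi(gR)=g\Phi(R)$ for all $g\in G$. If $a\in\Phi(R)$ for infinitely many $R$, then $a$ is periodic.
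\end{lemm}

\begin{proof}
By (M1), the pairs $(R,b)$ with $b\in\Phi(R)$ form finitely many orbits. So some $g$ maps $(R,a)$ to $(R',a)$ with $R'\neq R$.
\end{proof}

\begin{prop}\label{p.A23}
Axioms (A2) and (A3) hold.
\end{prop}

\begin{proof}
Let $(R_n)$ be the chain of a germ at $x$. By (M1), there are $i<j$, with $i$ arbitrarily large, such that $R_j=gR_i$ for some $g$. By Lemma \ref{l.closing}, $R_i$ contains a periodic point. The $u$-leaf of this point is periodic and meets $R_i\cap\Fs(x)$, which shrinks to $x$ as $i\to+\infty$. The case of $s$-leaves is symmetric, so (A2) holds. For (A3), apply Lemma \ref{l.pigeon} with $\Phi(R)$ the set of singular points in $R$.
\end{proof}

\begin{lemm}\label{l.free}
$G$ acts freely on $\cR$.
\end{lemm}

\begin{proof}
We first show that \emph{if $g$ fixes a germ contained in $S\in\cR$ and two points of $S$, then $g$ is the identity on $S$.} The rectangles $S$ and $gS$ overlap, so $gS=S$ by Lemma \ref{l.closing}. Since $g$ fixes a germ, it acts on $S\cong[0,1]^2$ as a product $(g_1,g_2)$ of increasing homeomorphisms. Suppose that $g_1\neq\mathrm{id}$, and choose $a<b$ such that $g_1$ fixes $a$ but no point of $(a,b)$. Then $g$ fixes the upper right germ at $(a,0)$. It acts on the chain of this germ preserving the order and fixing $S$, so it fixes every rectangle of the chain. A thin enough one meets $S$ in $[a',b']\times[0,1]$ with $a<b'<b$. This gives $g_1(b')=b'$, a contradiction. So $g_1=\mathrm{id}$, and likewise $g_2=\mathrm{id}$.

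Now let $hR=R$ and put $g=h^2$. Then $g$ fixes the four corners of $R$ and the germs of $R$ there, so it is the identity on $R$. Hence the interior $O$ of the fixed set of $g$ is non-empty. Let $x\in\overline O$. Then $gx=x$, and $O$ accumulates on $x$ inside some open sector. So $g$ fixes the germ of this sector, and therefore all germs at $x$. Choose a rectangle of $\cR$ containing each of them. By the first paragraph, $g$ is the identity on the rectangle chosen for that sector. The rectangles chosen for adjacent germs share an arc, so, going around $x$, we find that $g$ is the identity on all of them. Thus $x\in O$. It follows that $O=\cP$. As the action is faithful and $G$ is torsion-free, $h=e$.
\end{proof}

\subsection{On the dynamics along an invariant leaf}

\begin{lemm}\label{l.closed}
Let $\xi$ be a germ at $x$. The union of the traces on $\Fs(x)$ of the rectangles of $C(\xi)$ is a closed, non-compact interval of the line $f^s(\xi)$.
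\end{lemm}

\begin{proof}
Let $(R_n)$ be the chain, let $I_n$ be the trace of $R_n$, and let $I=\bigcup_nI_n$. The arcs $I_n$ lie in $f^s(\xi)$ and increase strictly as $n\to-\infty$. Let $y\in f^s(\xi)$ be an endpoint of $I$. Choose $S\in\cR$ containing the germ at $y$ that points towards $I$ and lies on the same side of $f^s(\xi)$ as $\xi$. For $n$ sufficiently negative, the traces of $R_n$ and $S$ share an arc, so $R_n$ overlaps $S$. Also $H(S)\not\subset H(R_n)$ for such $n$, by Lemma \ref{l.chain}. So $R_n\prec S$, and $y\in I_n$. Hence $I$ is closed. If it were compact, it would equal some $I_n$, which is impossible.
\end{proof}

\begin{prop}\label{p.A1}
Axiom (A1) holds.
\end{prop}

\begin{proof}
Let $g\neq e$ preserve a leaf $l$, say an $s$-leaf.

\smallskip
\noindent\textbf{Step 1: $g$ has a fixed point in $l$.}
If $l$ is singular, $g$ fixes its singular point. Suppose that $l$ is regular and contains no fixed point of $g$. Then $h=g^2$ has no fixed point in $l$ either, and it preserves each side of $l$. Let $\xi$ be a germ at a point of $l$. By Lemma \ref{l.closed}, the traces of $C(\xi)$ exhaust a half-line of $l$. So the trace of some $R\in C(\xi)$ contains both $K$ and $hK$, for a non-degenerate arc $K\subset l$. Then $R$ overlaps $hR$, and by (M2) one of their traces contains the other. Thus $h$ or $h^{-1}$ maps a compact arc of $l$ into itself, a contradiction.

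\smallskip
\noindent\textbf{Step 2: the dynamics at a fixed point $p$.}
Choose $k\geq1$ such that $h=g^k$ fixes every germ at $p$. Let $\xi$ be one of these germs and let $R\in C(\xi)$. Since $h\neq e$, Lemma \ref{l.free} shows that $h$ acts on $C(\xi)\cong\mathbb Z$ as a non-trivial translation.

Suppose that $R\prec hR$, and write $R\cap r^s(\xi)=[p,a]$. The arcs $h^nR\cap r^s(\xi)=[p,h^na]$ shrink to $p$ as $n\to+\infty$. In particular $ha\neq a$, so they increase strictly as $n\to-\infty$. Their union is closed by Lemma \ref{l.closed}, and is therefore the whole ray. Hence $h^n\to p$ on $r^s(\xi)$. Symmetrically, $h^{-n}\to p$ on $r^u(\xi)$. If instead $hR\prec R$, the same holds with $h^{-1}$ in place of $h$.

A singular point of $\Fs(p)$ or $\Fu(p)$ is fixed by $h$ and lies on one of these rays, for a suitable $\xi$, so it equals $p$. Thus the two leaves of $p$ are the unions of these rays, and adjacent germs share a ray. Consequently the same alternative holds for all germs at $p$. After replacing $g$ by $g^{-1}$ if necessary, we get $h^n\to p$ on $\Fs(p)$ and $h^{-n}\to p$ on $\Fu(p)$. The same then holds for $g$, and in particular $p$ is the only fixed point of $g$ in either leaf.
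\end{proof}

\subsection{On non-separated leaves}

For distinct $u$-leaves $A$ and $B$, let $J(A,B)$ be the set of points of $A$ whose $s$-leaf meets $B$. It is connected, by convexity. Since $A$ is a finite union of rays, $J(A,B)$ has only finitely many frontier points in $A$.

For $R\in\cR$ with vertical sides in the leaves $A$ and $B$, let $\Phi(R)$ be the set of $s$-leaves through the frontier points of $J(A,B)$ in $A$ and of $J(B,A)$ in $B$. This set is finite and depends equivariantly on $R$.

\begin{prop}\label{p.A4}
Axiom (A4) holds.
\end{prop}

\begin{proof}
Let $l\neq l'$ be non-separated leaves, say $s$-leaves. By (A3) we may assume that $l$ is regular. By Lemma \ref{l.pigeon}, it suffices to show that $l\in\Phi(R)$ for infinitely many $R$.

The components of the complement of a leaf are open and saturated, so no $s$-leaf separates $l$ from $l'$ in $\cP$. Let $D$ be the component of $\cP-l$ containing $l'$. Take a short $u$-arc $[x,y]$, disjoint from $l'$, with $x\in l$ and $y\in D$, and a path $\gamma\subset D$ from $y$ to $l'$. Choose points $x_n\in(x,y)$ tending to $x$ whose $s$-leaves $\lambda_n$ are regular. Each $\lambda_n$ separates $x$ from $y$ but not from $l'$, so it meets $\gamma$. Cover $\gamma$ by finitely many rectangles disjoint from $l$. After passing to a subsequence, one of them, $T'$, meets every $\lambda_n$, and so does a rectangle $T$ containing $x$ in its interior.

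Let $K$ be the set of points of the line $\lambda_0$ whose $u$-leaf meets every $\lambda_n$. Let $E\subset K$ consist of those points whose $u$-leaf also meets $l$. Both sets are intervals, by convexity. The trace of $T$ on $\lambda_0$ lies in $E$. The trace of $T'$ lies in $K-E$: a leaf of $W(T')$ meets every $\lambda_n$ inside $T'$, so by holonomy it cannot meet $l$. Hence the non-degenerate interval $E$ has an endpoint $c$ in the interior of $K$.

Take a germ at $c$ that points away from $E$ if $c\in E$, and towards $E$ if $c\notin E$. For all sufficiently thin rectangles $R$ in its chain, the trace of $R$ on $\lambda_0$ has one endpoint $a\in E$ and the other endpoint $b\in K-E$. The vertical sides of $R$ lie in $A=\Fu(a)$ and $B=\Fu(b)$. The points $\lambda_n\cap A$ belong to $J(A,B)$, and by holonomy they converge to $l\cap A$, which does not belong to $J(A,B)$. So $l\in\Phi(R)$.
\end{proof}

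\section{On totally ideal quadrilaterals}

It remains to prove (A5). By (M1), a chain contains many pairs of rectangles in the same orbit. The next lemma says that we can choose such a pair so that a given leaf is displaced in a prescribed direction, if it is displaced at all.

\begin{lemm}[One-sided closing lemma]\label{l.onesided}
Let $(R_n)$ be the chain of a germ $\xi$ at $x$, and let $l=\Fs(x)$. Orient the verticals of every $R_n$ so that $\xi$ lies above $l$. For every $N\in\mathbb Z$ there are $j<i\leq N$ and $g\in G$ such that:
\begin{enumerate}
\item $g$ maps $R_i$ onto $R_j$, preserving the orientation of the verticals;
\item in $R_j$, the leaf $gl$ is equal to $l$ or lies below it.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $i\sim j$ if some element of $G$ maps $R_i$ onto $R_j$ preserving the orientation of the verticals. This element is unique by Lemma \ref{l.free}, and we denote it by $g_{ji}$. By (M1), the equivalence relation $\sim$ has finitely many classes. Suppose that the lemma fails, so that
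\begin{equation}\label{eq.above}
g_{ji}l\text{ lies strictly above }l\text{ in }R_j\quad\text{whenever } j<i\leq N\text{ and }i\sim j.
\end{equation}

\smallskip
\noindent\textbf{Claim.} \emph{If $i\sim j$ are both sufficiently negative, then $g_{ji}R_{i-1}=R_{j-1}$.}

\smallskip
As there are finitely many classes, it suffices to treat one class that is unbounded below. Let $i_0>i_1>\cdots$ be its elements that are at most $N$. Put $M=R_{i_0}$ and $h_k=g_{i_0i_k}$, so that $h_kR_{i_k}=M$. By \eqref{eq.above}, $h_kl$ lies strictly above $h_{k+1}l$ in $M$. So the traces of $M$ on the leaves $h_kl$ descend to a horizontal $\lambda$ of $M$.

Let $\eta$ be a germ contained in $M$, based at a point of $\lambda$ and lying above $\lambda$. Let $S$ be the rectangle immediately before $M$ in $C(\eta)$. Then $S$ contains all the horizontals of $M$ slightly above $\lambda$, so it contains $h_k\xi$ for large $k$. Moreover, no $T\in\cR$ satisfies $S\prec T\prec M$, because such a $T$ would contain $\eta$ by \eqref{eq.between}. So $S$ also comes immediately before $M$ in $C(h_k\xi)=h_kC(\xi)$. This means that $h_kR_{i_k-1}=S$ for all large $k$. Since $g_{i_ki_{k'}}=h_k^{-1}h_{k'}$, the claim follows.

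\smallskip
Now take $j<i\leq N$ sufficiently negative with $i\sim j$, and put $g=g_{ji}$. By the claim, $gR_{i-1}=R_{j-1}$. The orientations of consecutive rectangles agree where they overlap, so $i-1\sim j-1$ and $g=g_{j-1,i-1}$. By induction, $gR_{i-k}=R_{j-k}$ for all $k\geq0$. Hence $g$ preserves $\bigcap_nH(R_n)=\{l\}$, which contradicts \eqref{eq.above}.
\end{proof}

\begin{prop}\label{p.A5}
Axiom (A5) holds.
\end{prop}

\begin{proof}
Suppose that $U$ is a totally ideal quadrilateral, with the notation of Definition \ref{d.ideal}. Let $\xi$ be a germ contained in $\overline U$ and based at a point of the bottom side $f_1$, and let $(R_n)$ be its chain. The trace of every $R_n$ on $l_1$ lies in $f_1$. By Lemma \ref{l.chain}, there is $N$ such that $R_n$ misses $l_3$ for all $n\leq N$. Let $j<i\leq N$ and $g$ be given by Lemma \ref{l.onesided}. By Lemma \ref{l.closing}, $g$ has a fixed point $p\in R_i$. Put $m=\Fu(p)$. By (A1), $p$ is the only fixed point of $g$ in $m$, so no other point of $m$ is singular.

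Let $v=m\cap R_i$, let $c$ be the top endpoint of $v$, and let $b=m\cap l_1$. Let $[b,t]\subset m$ be the vertical of $\overline U$ that starts at $b$, so that $t\in f_3$. The element $g$ maps $v$ onto its subarc $m\cap R_j$ and preserves its orientation, so it moves the points of $v-\{p\}$ towards $p$. Lemma \ref{l.onesided} gives $gb\leq b$ in $v$, and therefore $p\leq b$.

It follows that $[b,c]$ and $[b,t]$ lie on the same ray of $m$ issuing from $p$. This ray is $g$-invariant, and $g$ moves all its points other than $p$ towards $p$. We order it starting from $p$. Both $R_i$ and $R_j$ contain $\xi$ and miss $l_3$, so the top endpoints $c$ and $gc$ of their traces on $m$ lie in $(b,t)$. Thus
\[
gb\ \leq\ b\ <\ gc\ <\ gt\ <\ t .
\]

In particular $gt\in U$. The horizontal of $\overline U$ through $gt$ has no singular point in its interior, so it is contained in the face $gf_3$. Hence $l_2$ meets $gf_3$, which is the top side of $gU$. So $l_2$ contains a vertical of $g\overline U$, and it meets the bottom side $gf_1$ as well. We have shown that $l_2$ meets both $\Fs(gb)$ and $\Fs(gt)$. Since $b\in[gb,gt]$, convexity implies that $l_2$ meets $\Fs(b)=l_1$. This is a contradiction, because $l_1$ and $l_2$ make a perfect fit.
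\end{proof}

Propositions \ref{p.A23}, \ref{p.A1}, \ref{p.A4} and \ref{p.A5} together prove Theorem \ref{t.main}.

\begin{thebibliography}{BBM}

\bibitem[BBM]{BBM} T. Barthelm\'e, C. Bonatti and K. Mann, \emph{Non-transitive pseudo-Anosov flows}, arXiv:2411.03586.

\bibitem[BFM]{BFM} T. Barthelm\'e, S. Frankel and K. Mann, \emph{Orbit equivalences of pseudo-Anosov flows}, arXiv:2211.10505.

\bibitem[BM]{BM} T. Barthelm\'e and K. Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[BI]{BI} F. B\'eguin and I. Iakovoglou, \emph{From Markovian actions to Anosov flows}, arXiv:2607.25604.

\bibitem[Fe1]{Fe1} S. R. Fenley, \emph{The structure of branching in Anosov flows of $3$-manifolds}, Comment. Math. Helv. \textbf{73} (1998), 259--297.

\bibitem[Fe2]{Fe2} S. R. Fenley, \emph{Quasigeodesic pseudo-Anosov flows in hyperbolic $3$-manifolds and connections with large scale geometry}, Adv. Math. \textbf{303} (2016), 192--278.

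\bibitem[Ia1]{Ia1} I. Iakovoglou, \emph{Markovian families for pseudo-Anosov flows}, arXiv:2509.19530.

\bibitem[Ia2]{Ia2} I. Iakovoglou, \emph{Markovian actions are Anosov-like}, arXiv:2606.19246.

\bibitem[MT]{MT} K. Mann and S. J. Taylor, \emph{A characterization of pseudo-Anosov orbit spaces via bifoliated planes}, arXiv:2606.16588.

\end{thebibliography}

\end{document}
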